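\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cstar}{\mathbb C^\times}
\newcommand{\delignetwo}{\underline{\cstar}\overset{d\log}{\to}\Omega^1\overset{d}{\to}\Omega^2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\title{Bundle gerbes: stable isomorphism by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Murray and Stevenson that $H^3(M,\Z)$
classifies bundle gerbes over $M$ up to stable isomorphism. If $P$ and $Q$ have
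the same Dixmier-Douady class, we write down trivial bundle gerbes $T_1$, $T_2$
and an isomorphism $P\otimes T_1\simeq Q\otimes T_2$. No clutching or descent is
involved. The same isomorphism classifies bundle gerbes with connection and
curving by Deligne cohomology.

\noindent AMS Classification scheme numbers: 55R65, 53C08
\end{abstract}

\section{Introduction}

Bundle gerbes were introduced in \cite{Mur} as geometric representatives of
classes in $H^3(M,\Z)$. Murray and Stevenson \cite[Theorem 3.3]{MurSte} proved
that this class is a complete invariant once one is allowed to tensor with
trivial bundle gerbes; see also \cite{CarMicMur}. They also proved a version with
connection and curving \cite[Theorem 4.1]{MurSte}. The substance of both results
is that equal classes force stable isomorphism. We know of two earlier arguments
for this.

The first, in \cite{MurSte} and the survey \cite{Mur2}, uses additivity of the
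class to pass to $P\otimes Q^*$. It then applies the theorem of \cite{Mur}, proved
by clutching, that a bundle gerbe with zero class is trivial. With connections it
also needs an exact complex of differential forms to correct the connection on
the trivialisation, and a further line bundle to correct its curvature.

The second, due to Gaw\k{e}dzki and Reis \cite[Section 2.3]{GawRei}, is the closest
to ours. It compares each bundle gerbe with a model built from its cocycle, using
the pull-back isomorphism of \cite[Proposition 3.4]{MurSte}. One must then compare
the models of cohomologous cocycles and compose the three stable isomorphisms. In
their formulation, composition is a descent argument \cite{Ste,Wal}.

Here we write the isomorphism down in one step. Local data for $P$ give a trivial
bundle gerbe $\delta(L)$ and a map $\mu\colon\delta(L)\to P$ which fails to preserve
products by exactly the cocycle of $P$. If $\nu\colon\delta(N)\to Q$ has the same
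defect, the two defects cancel and
$$
P\otimes\delta(N)\simeq Q\otimes\delta(L).
$$
This needs no triviality theorem, additivity, intermediate models or composition
of stable isomorphisms. One identity, Lemma \ref{lem:mu}, shows both that the
class is well defined and that it is a complete invariant.

The ingredients are classical. The bundle $L$ occurs in \cite[Section 5]{Mur}, the
expression defining $\mu$ is used in \cite{GawRei} to compare local data, and the
bundle gerbe of a cocycle is that of Hitchin and Chatterjee (see \cite{Mur2}).
Our contribution is the isomorphism \eqref{eq:exchange}, which can be viewed as the
chain of \cite{GawRei} with its middle terms cancelled. It works because the
original definition of stable isomorphism lets the trivial factors carry the open
cover, so that nothing has to be glued.

\section{Bundle gerbes}

All maps are smooth, and $M$ is a paracompact Hausdorff manifold with smooth
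partitions of unity. We use two standard facts \cite[Chapter 1]{Bry}. The
cohomology of a sheaf, or bounded complex of sheaves, on $M$ is the direct limit of
its \v Cech cohomology over open covers. The exponential sequence identifies
$H^2(M,\underline{\cstar})$ with $H^3(M,\Z)$. Our \v Cech cochains are not required to
be alternating.

A \emph{bundle gerbe} $(P,Y)$ consists of a map $\pi\colon Y\to M$ with local
sections, a $\cstar$ bundle $P$ over $Y^{[2]}=Y\times_MY$, and an associative product
$$
P_{(y,y')}\times P_{(y',y'')}\to P_{(y,y'')}
$$
which is equivariant in each variable. Multiplication by a fixed element is an
equivariant map between fibres, hence a bijection, so we can cancel and divide
smoothly. The tensor product of $(P,Y)$ and $(Q,Z)$ is defined over $Y\times_MZ$,
with elements $p\otimes q$ multiplied factorwise. An \emph{isomorphism} is an
isomorphism $Y\to Z$ over $M$ together with a bundle isomorphism $P\to Q$ which
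covers it and preserves products.

If $W\to M$ has local sections and $R\to W$ is a $\cstar$ bundle, then $\delta(R)$
is the bundle gerbe with fibres $R_w^*\otimes R_{w'}$. Writing $[r,r']$ for
$r^*\otimes r'$, we have
$$
[r\lambda,r'\lambda']=[r,r']\lambda^{-1}\lambda',\qquad [r,r'][r',r'']=[r,r'']
$$
for $\lambda,\lambda'\in\cstar$. Bundle gerbes isomorphic to some $\delta(R)$ are
called \emph{trivial}.

A \emph{frame} for $P$ consists of an open cover $U=\{U_\a\}$ of $M$, sections
$s_\a\colon U_\a\to Y$, and maps $\sigma_{\a\b}\colon U_\a\cap U_\b\to P$ covering
$(s_\a,s_\b)$. As in \cite{MurSte}, one gets a frame from a fine enough cover with
contractible intersections (see also Note \ref{note:frames}). Frames restrict to
refinements. The \emph{cocycle} $g$ of a frame is defined by
$$
\sigma_{\a\b}\sigma_{\b\g}=\sigma_{\a\g}\,g_{\a\b\g},
$$
and associativity gives $\delta g=1$. Replacing $\sigma_{\a\b}$ by
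$\sigma_{\a\b}h_{\a\b}$ replaces $g$ by $g\,\delta h$.

Fix a frame and let $Y_U$ be the disjoint union of the $U_\a$. Write points of
$Y_U\times_MY$ as $(\a,y)$, where $\pi(y)\in U_\a$, and define a $\cstar$ bundle $L$
over this space by
$$
L_{(\a,y)}=P_{(s_\a(\pi(y)),\,y)}.
$$
For $a\in L_{(\a,y)}$ and $a'\in L_{(\b,y')}$ over the same point of $M$, define
$\mu(a,a')\in P_{(y,y')}$ by
\begin{equation}\label{eq:mu}
a\,\mu(a,a')=\sigma_{\a\b}\,a'.
\end{equation}
In groupoid notation, $\mu(a,a')=a^{-1}\sigma_{\a\b}a'$.

\begin{lemma}\label{lem:mu}
We have $\mu(a\lambda,a'\lambda')=\mu(a,a')\lambda^{-1}\lambda'$ and, for
$a''\in L_{(\g,y'')}$ over the same point of $M$,
$$
\mu(a,a')\,\mu(a',a'')=\mu(a,a'')\,g_{\a\b\g}.
$$
\end{lemma}

\begin{proof}
The first formula is equivariance. For the second, cancel $a$ in
\begin{align*}
a\,\mu(a,a')\,\mu(a',a'')&=\sigma_{\a\b}\,a'\mu(a',a'')=\sigma_{\a\b}\sigma_{\b\g}\,a''\\
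&=\sigma_{\a\g}\,a''g_{\a\b\g}=a\,\mu(a,a'')\,g_{\a\b\g}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:class}
All frames for $P$ define the same class $d(P)=[g]$ in
$H^2(M,\underline{\cstar})\simeq H^3(M,\Z)$, the Dixmier-Douady class. Every cocycle
representing $d(P)$ is, after refinement, the cocycle of a frame.
\end{proposition}

\begin{proof}
Let $(s',\sigma')$ be a second frame. Refine until both frames are on the same cover
and there are maps $a_\a\colon U_\a\to P$ covering $(s_\a,s'_\a)$. By Lemma
\ref{lem:mu}, the frame $(s'_\a,\mu(a_\a,a_\b))$ has cocycle $g$. Since
$\sigma'_{\a\b}=\mu(a_\a,a_\b)h_{\a\b}$ for some $h$, the second frame has cocycle
$g\,\delta h$. Conversely, any representative of $[g]$ has the form $g\,\delta h$ on a
refinement, and this is the cocycle of $(s,\sigma h)$.
\end{proof}

\begin{note}\label{note:frames}
Frames exist on any paracompact $M$, so $M$ may be infinite-dimensional. Take a
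locally finite cover $\{U_\a\}$ with sections $s_\a$, and an open cover $\{V_\a\}$
with $\overline{V_\a}\subset U_\a$. By local finiteness, each $x$ has an open
neighbourhood $O_x$, contained in some $V_{\a(x)}$, with the following property:
whenever $O_x$ meets $V_\b$, it lies in $U_\b$ and $(s_{\a(x)},s_\b)^*P$ is trivial
over it. The sections $s_{\a(x)}|_{O_x}$ then extend to a frame on $\{O_x\}$.
\end{note}

\section{Stable isomorphism of bundle gerbes}

We use the definition of \cite{CarMicMur} and \cite[Definition 3.1]{MurSte}.

\begin{definition}\label{def:stable}
Bundle gerbes $P$ and $Q$ over $M$ are \emph{stably isomorphic} if
$P\otimes T_1\simeq Q\otimes T_2$ for some trivial bundle gerbes $T_1$ and $T_2$.
\end{definition}

\begin{proposition}\label{prop:exchange}
Let $(P,Y)$ and $(Q,Z)$ have frames on the same cover with the same cocycle $g$. Let
$(L,\mu)$ and $(N,\nu)$ be the bundles and maps these frames define. Then
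\begin{equation}\label{eq:exchange}
\mu(a,a')\otimes[b,b']\ \longmapsto\ \nu(b,b')\otimes[a,a']
\end{equation}
is an isomorphism of bundle gerbes $P\otimes\delta(N)\to Q\otimes\delta(L)$.
\end{proposition}

\begin{proof}
After permuting factors, both bundle gerbes are defined over
$Y_U\times_MY\times_MZ$. Over a pair of points $(\a,y,z)$, $(\b,y',z')$, choose
$$
a\in L_{(\a,y)},\quad b\in N_{(\a,z)},\quad a'\in L_{(\b,y')},\quad b'\in N_{(\b,z')}.
$$
Rescaling any one of these rescales both sides of \eqref{eq:exchange} by the same
factor. So \eqref{eq:exchange} defines an isomorphism of $\cstar$ bundles, which is
smooth because the choices can locally be made smoothly. Given a third point
$(\g,y'',z'')$ and elements $a''$, $b''$ over it, Lemma \ref{lem:mu} gives
\begin{align*}
\bigl(\mu(a,a')\otimes[b,b']\bigr)\bigl(\mu(a',a'')\otimes[b',b'']\bigr)
 &=\bigl(\mu(a,a'')\otimes[b,b'']\bigr)g_{\a\b\g},\\
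\bigl(\nu(b,b')\otimes[a,a']\bigr)\bigl(\nu(b',b'')\otimes[a',a'']\bigr)
 &=\bigl(\nu(b,b'')\otimes[a,a'']\bigr)g_{\a\b\g}.
\end{align*}
Hence products are preserved.
\end{proof}

\begin{theorem}[\cite{MurSte}]\label{th:main}
Two bundle gerbes over $M$ are stably isomorphic if and only if their Dixmier-Douady
classes agree, and every element of $H^3(M,\Z)$ is such a class. Thus stable
isomorphism is an equivalence relation, and $d$ is a bijection from its classes to
$H^3(M,\Z)$.
\end{theorem}

\begin{proof}
If $d(P)=d(Q)$, then by Proposition \ref{prop:class} there are frames for $P$ and $Q$
with the same cocycle, and Proposition \ref{prop:exchange} applies.

For the converse, let $R\to W$ be a $\cstar$ bundle. Refine a frame for $P$ until
there are sections $r_\a\colon U_\a\to R$, covering $w_\a\colon U_\a\to W$. Then
\begin{equation}\label{eq:stabframe}
\bigl((s_\a,w_\a),\ \sigma_{\a\b}\otimes[r_\a,r_\b]\bigr)
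\end{equation}
is a frame for $P\otimes\delta(R)$ with the same cocycle, so
$d(P\otimes\delta(R))=d(P)$. Isomorphisms also preserve $d$, since they carry frames to
frames with the same cocycle.

Finally, given a cocycle $g$ on a cover $U$, define a product on
$Y_U^{[2]}\times\cstar$ by
\begin{equation}\label{eq:model}
(x,\a,\b,\lambda)(x,\b,\g,\lambda')=(x,\a,\g,\lambda\lambda' g_{\a\b\g}(x)).
\end{equation}
It is associative because $\delta g=1$, and the frame
$\sigma_{\a\b}(x)=(x,\a,\b,1)$ has cocycle $g$.
\end{proof}

\subsection{Trivialisations}
\label{sec:triv}

The proof of the theorem is complete. Later authors usually call $P$ and $Q$ stably
isomorphic when $P\otimes Q^*$ is trivial, and \cite[Proposition 3.2]{MurSte} shows
that the two definitions agree. For completeness we recover this as well. It is the
only point at which we need the clutching argument of \cite{Mur}.

Frames $\sigma$ for $P$ and $\tau$ for $Q$ on a common cover give a frame
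$\sigma\otimes\tau^*$ for $P\otimes Q^*$, so $d(P\otimes Q^*)=d(P)-d(Q)$. It therefore
suffices to show that a bundle gerbe $P$ is trivial exactly when $d(P)=0$.

The frame $[r_\a,r_\b]$ for $\delta(R)$ has cocycle $1$. Conversely, if $d(P)=0$,
choose a frame with $g=1$. The maps $L_{(\b,y)}\to L_{(\a,y)}$ given by
$a\mapsto\sigma_{\a\b}a$ then satisfy the cocycle condition, so they glue $L$ to a
bundle $R\to Y$. By \eqref{eq:mu}, $\mu(a,a')$ depends only on the images of $a$ and
$a'$ in $R$. By Lemma \ref{lem:mu}, $[a,a']\mapsto\mu(a,a')$ is an isomorphism
$\delta(R)\to P$.

\section{Bundle gerbes with connection}

If $p$ is a map into a $\cstar$ bundle with connection, write $\nabla p$ for the
pull-back of the connection one-form. Thus $\nabla(p\lambda)=\nabla p+d\log\lambda$,
and $d\nabla p$ is the pull-back of the curvature. A \emph{connection and curving} on
$(P,Y)$ are a connection on $P$ and a two-form $f$ on $Y$ such that
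$$
\nabla(pq)=\nabla p+\nabla q,\qquad d\nabla p=y'^*f-y^*f,
$$
where $p$ covers $(y,y')$. Connections and curvings add under tensor product.

A connection on $R\to W$ gives $\delta(R)$ the connection
$\nabla[r,r']=\nabla r'-\nabla r$, with the curvature $F_R$ as curving. For stable
isomorphism we now require $T_1$ and $T_2$ in Definition \ref{def:stable} to be of this
form, and the isomorphism to preserve connection and curving.

\subsection{Bundle gerbes and Deligne cohomology}

\begin{theorem}[\cite{MurSte}]\label{th:deligne}
The Deligne class is a bijection from the stable isomorphism classes of bundle gerbes
with connection and curving to $H^2(M,\delignetwo)$.
\end{theorem}

With a standard choice of signs, this group consists of the \v Cech cochains
$(g_{\a\b\g},A_{\a\b},B_\a)$ satisfying
$$
\delta g=1,\qquad \delta A=d\log g,\qquad \delta B=dA,
$$
modulo refinement and the coboundaries $(\delta h,\ d\log h+\delta k,\ dk)$.

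We let a frame include arbitrary one-forms $k_\a$ on the $U_\a$. Its cocycle is
$(g,A,B)$, where
$$
A_{\a\b}=\nabla\sigma_{\a\b}+k_\b-k_\a,\qquad B_\a=s_\a^*f+dk_\a.
$$
For $k=0$ this is the cocycle defining the Deligne class in \cite{MurSte}. Changing
$\sigma$ and $k$ changes it by a coboundary, and every coboundary arises in this way.

Give $L$ the connection $\nabla^La=\nabla a-k_\a$. Applying $\nabla$ to \eqref{eq:mu},
and the curving equation to $a$, gives
\begin{equation}\label{eq:defect}
\nabla\mu(a,a')=A_{\a\b}+\nabla^La'-\nabla^La,\qquad f=B_\a+F_L,
\end{equation}
where forms are pulled back by the evident projections. So $A$ and $B$ measure the
failure of $\mu$ to preserve connection and curving, just as $g$ does for the product.

\begin{proof}[Proof of Theorem \ref{th:deligne}]
We check that each construction above respects the extra structure.

In the proof of Proposition \ref{prop:class}, give the frame
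$(s'_\a,\mu(a_\a,a_\b))$ the one-forms $-\nabla^La_\a$. By \eqref{eq:defect} its cocycle
is $(g,A,B)$, and it differs from the second frame only in $\sigma$ and $k$. So the
Deligne class is well defined, and each of its representatives comes from a frame
after refinement.

If $P$ and $Q$ have the same class, we may therefore choose frames with the same
cocycle $(g,A,B)$. By \eqref{eq:defect}, applying $\nabla$ to either side of
\eqref{eq:exchange} gives
$$
A_{\a\b}+(\nabla^La'-\nabla^La)+(\nabla^Nb'-\nabla^Nb),
$$
and both curvings equal $B_\a+F_L+F_N$. Hence \eqref{eq:exchange} preserves connection
and curving.

The frame \eqref{eq:stabframe}, with one-forms $k_\a-\nabla r_\a$, again has cocycle
$(g,A,B)$. So the class is invariant under stable isomorphism.

Finally, given a cocycle $(g,A,B)$, equip \eqref{eq:model} with the connection
$\nabla\sigma_{\a\b}=A_{\a\b}$ and the curving $B_\a$. The two axioms are the equations
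$\delta A=d\log g$ and $\delta B=dA$, and the frame with $k=0$ has cocycle $(g,A,B)$.
\end{proof}

\begin{note}
If the Deligne class of $P$ vanishes, choose a frame with cocycle $(1,0,0)$. Then
$\nabla^L(\sigma_{\a\b}a)=\nabla^La$, so the bundle $R$ of Section \ref{sec:triv}
inherits a connection. By \eqref{eq:defect}, the isomorphism $\delta(R)\to P$ preserves
connection and curving. This recovers \cite[Proposition 4.2]{MurSte}.
\end{note}

\end{document}
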